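\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\allowdisplaybreaks
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Unconditional decompositions of noncommutative $L_p$]
{Unconditional decompositions\\ of noncommutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the existence of unconditional finite-dimensional decompositions of the
spaces $L_p(M)$, $1<p<\infty$, for von Neumann algebras $M$ with separable predual
which need not be hyperfinite. We show that if $M$ is QWEP, then $L_p(M)$ has such a
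decomposition if and only if it has Grothendieck's approximation property. No assumption is
made on the type of $M$. First, we obtain unconditional finite rank approximations
of the identity. Then we move their failure to be idempotent into mutually orthogonal corners of $M$,
where it can be corrected with the help of Schatten classes. The result applies to
all countable hyperlinear groups with the approximation property of Haagerup and Kraus,
among which there are infinite groups with property (T). For properly infinite $M$, QWEP or not,
we show that $L_p(M)$ has an unconditional finite-dimensional decomposition
as soon as it has a finite-dimensional decomposition.
\end{abstract}

\maketitle

\section{Introduction}
The Haar system is an unconditional basis of $L_p[0,1]$ for $1<p<\infty$.
The noncommutative spaces $L_p(M)$, where $M$ is a von Neumann algebra, usually have no
such basis. Indeed, Gordon and Lewis \cite{GL} proved that the Schatten class $S_p$
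has no local unconditional structure when $p\neq 2$. The natural substitute is an
{\it unconditional finite-dimensional decomposition} (UFDD)
$$
L_p(M)=F_1\oplus F_2\oplus\cdots,\qquad \dim F_k<\infty,
$$
in which every element has a unique and unconditionally convergent expansion.
In this paper, we address the problem of which noncommutative $L_p$-spaces admit one.

If $M$ is hyperfinite and semifinite, with separable predual, then a UFDD is supplied by martingale
differences. This is due to Sukochev and Ferleger \cite{SF} and to Pisier and Xu \cite{PX1}.
The construction needs an increasing family of finite-dimensional subalgebras, and this is why
hyperfiniteness is assumed in some results of Haagerup, Rosenthal and Sukochev \cite{HRS}.
Without it, even the existence of unconditional subsequences of weakly null
sequences, a much weaker property, was left as a question by Oikhberg and Spinu \cite{OS}.

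More is known if unconditionality is not required. Junge and Ruan \cite{JR} showed that
$L_p(VN(G))$ has the operator space approximation property if the discrete group $G$ has the approximation
property of Haagerup and Kraus \cite{HK}. Using the local theory of Junge, Nielsen, Ruan and Xu \cite{JNRX},
they also obtained completely bounded Schauder bases when $G$ is, in addition, countable and residually finite.
The natural setting of that theory is Kirchberg's class of QWEP algebras, which for finite algebras
with separable predual amounts to Connes embeddability. The more rigid local structures
studied by Junge, Ruan and Xu \cite{JRX} exist only in the hyperfinite case.

We show that hyperfiniteness plays no role in our problem. Our main result, Theorem 7.1, says that
$$
L_p(M)\;\;{\rm has\;a\;UFDD}\quad\Longleftrightarrow\quad L_p(M)\;\;{\rm has\;the\;approximation\;property}
$$
for every QWEP von Neumann algebra $M$ with separable predual and every $1<p<\infty$.
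The condition on the right is that of Grothendieck, and it is clearly necessary.
The algebra may be of type III, and it may be a ${\rm II}_1$ factor with property (T).
We work with Banach spaces throughout and make no claim about completely bounded norms.

The proof has two parts. In the first one, we find finite rank operators $T_m$ on $X=L_p(M)$ which converge
strongly to the identity and satisfy
$$
\sup_{n}\;\max_{\varepsilon_m=\pm1}\Big\|\sum_{m=1}^{n}\varepsilon_m(T_{m+1}-T_m)\Big\|<\infty .
$$
For that purpose, we adapt the good-$\lambda$ method of Jiao, Os\c{e}kowski and Wu \cite{JOW}
to sequences which are not martingales and only satisfy finitely many linear conditions at each step.
This allows us to use the embedding theorem of Johnson and Zheng \cite{JZ},
and then a convexity argument of the kind used by Feder \cite{Fe}.

By a theorem of Pe\l{}czy\'{n}ski and Wojtaszczyk \cite{PW}, it follows that $X$ is complemented in a space with a UFDD.
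In order to decompose $X$ itself, we have to deal with the {\it defects} $T_m-T_m^2$, and this is the second part of the proof.
There is a classical method of completing finite rank operators to projections on
$$
X\oplus\Big(\sum_{k}Z_k\Big)_p,\qquad \dim Z_k<\infty,
$$
which goes back to Johnson \cite{Jo}, see also \cite{CK}. In general it does not preserve unconditionality,
since different defects need not add up as in an $\ell_p$-sum. Our main step is to force them to do so.
We use mutually orthogonal corners of $M$ as a workspace, and we empty $X$ piece by piece,
much as in the Tower of Hanoi puzzle. Carrying a piece from one corner to the next is a rotation and creates no defect.
A defect appears only when a piece is discarded, and at the $k$th stage this is done only in the $k$th corner.

Six sections follow this introduction. Section 2 lists the known results which we use.
Admissible sequences and the embedding of $L_p(M)$ into a space with an unconditional basis are the subject of Section 3.
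Cut-off operators are constructed in Section 4. The workspace and the order in which the pieces are moved
are described in Section 5. In Section 6, we combine these into operators $S_k$ whose defects lie in orthogonal corners.
The main theorem and its consequences are proved in Section 7.

\section{Preliminaries}
Banach spaces are complex unless stated otherwise, and $I$ stands for the identity operator.
The $\ell_p$-sum of spaces $Z_k$ is denoted by $(\sum_k Z_k)_p$, and $S_p^n$ is the Schatten class of $n\times n$ matrices.
For a finitely supported scalar sequence $c=(c_m)_{m\geq1}$, we put
$$
[c]:=\max_{l\geq 1}\Big|\sum_{m\geq l}c_m\Big| ,
$$
so that $|c_m|\leq 2[c]$ for all $m$.

\begin{Definition}
{\rm
A sequence of operators $(T_m)_{m\geq1}$ will be called {\it unconditional} if there is a constant $C$ such that
$$
\Big\|\sum_m c_mT_m\Big\|\leq C[c]
$$
for all finitely supported $c$. A Banach space has a {\it UFDD} if it admits an unconditional sequence
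of finite rank projections $Q_k$ which converge strongly to $I$ and satisfy $Q_kQ_l=Q_lQ_k=Q_l$ for $l<k$.
}
\end{Definition}

Summation by parts shows that this is the usual notion. The summands are the ranges of $Q_k-Q_{k-1}$, where $Q_0=0$.

\begin{Remark}
{\rm
We shall need the following facts about Banach spaces.
\begin{enumerate}[(a)]
\item
A separable reflexive space $X$ with the approximation property (AP) has the metric approximation property
\cite[Section 1.e]{LT}. Hence $I$ is the strong limit of a sequence of finite rank operators, and
for each finite-dimensional $F\subset X$ there is a finite rank operator of norm at most $2$ which is the identity on $F$.
Both the AP and the existence of a UFDD pass from a reflexive space to its dual.
\item
A {\it normalized weakly null tree} is a family of unit vectors $x_A$, indexed by finite subsets of $\mathbb N$,
such that $x_{A\cup\{n\}}\to0$ weakly as $n\to\infty$ for every $A$. Its {\it branches} are the sequences indexed by the initial
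segments of an infinite subset of $\mathbb N$. Johnson and Zheng \cite{JZ} proved that a separable reflexive real space embeds
isomorphically into a reflexive space with an unconditional basis if, for some $C$, every normalized weakly null tree
in it has a $C$-unconditional branch.
\end{enumerate}
}
\end{Remark}

From now on, $M$ is a von Neumann algebra with separable predual and $L_p(M)$, $1<p<\infty$, is its Haagerup $L_p$-space.
It is separable and reflexive, its dual is $L_{p'}(M)$, where $1/p+1/p'=1$, and for semifinite $M$ it is isometric to the tracial $L_p$-space.
We refer to \cite{PX2} for the general theory.

\begin{Remark}
{\rm
The facts about $L_p(M)$ which we shall use are as follows.
\begin{enumerate}[(a)]
\item
The elements of $L_p(M)$ are $\tau$-measurable operators affiliated with the crossed product $N$ of $M$ by a modular group,
where $\tau$ is the canonical trace of $N$. Their distribution functions and singular numbers are
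\begin{equation}\label{dist}
\tau\big(\mathbf 1_{(\lambda,\infty)}(|x|)\big)=\lambda^{-p}\|x\|_p^p,\qquad \mu_s(x)=s^{-1/p}\|x\|_p .
\end{equation}
For $p\geq2$, Clarkson's inequality
$$
\Big\|\frac{x+y}{2}\Big\|_p^p+\Big\|\frac{x-y}{2}\Big\|_p^p\leq\frac{\|x\|_p^p+\|y\|_p^p}{2}
$$
holds. See \cite{FK} for both statements.
\item
If $(p_j)$ are mutually orthogonal projections in $M$, then $x\mapsto\sum_jp_jxp_j$ is a contractive projection on $L_p(M)$,
the series converges in norm, and $\|\sum_jp_jxp_j\|_p^p=\sum_j\|p_jxp_j\|_p^p$.
\item
If $M$ is hyperfinite and semifinite, in particular if it is of type I, then $L_p(M)$ has a UFDD \cite{SF,PX1}, see also \cite{OS}.
\item
One says that $M$ is QWEP if it is a quotient of a $C^*$-algebra with the weak expectation property.
In that case $L_p(M)$ is isometric to a contractively complemented subspace of an ultrapower of $S_p(H)$ for some Hilbert space $H$.
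This result of Junge relies on the work of Raynaud \cite{Ra}; see the accounts in \cite{JNRX,Xu}.
\end{enumerate}
}
\end{Remark}

\section{Admissible sequences}
In this section $2<p<\infty$ and $\kappa:=p/(p-2)$. The symbols $\|\cdot\|_{2}$ and $\langle\cdot,\cdot\rangle$ refer
to the tracial space $L_2(N,\tau)$, whereas $\|\cdot\|_p$ is the norm of $L_p(M)$. If $e\in N$ is a projection of finite trace
and $x\in L_p(M)$, then \eqref{dist} gives
\begin{equation}\label{two}
\|ex\|_2^2\leq\int_0^{\tau(e)}\mu_s(x)^2\,ds=\kappa\,\tau(e)^{1-2/p}\|x\|_p^2 .
\end{equation}

Let $L_p(M)_{\rm sa}$ be the real space of self-adjoint elements. Given $d_1,\ldots,d_L\in L_p(M)_{\rm sa}$
and signs $\varepsilon_1,\ldots,\varepsilon_L$, we write
$$
x_n=\sum_{k\leq n}d_k,\qquad y_n=\sum_{k\leq n}\varepsilon_kd_k ,\qquad x_0=y_0=0,
$$
and we define the projections of Cuculescu \cite{Cu} by $r_0=1$ and
$$
e_n=\mathbf 1_{(1,\infty)}(r_{n-1}y_nr_{n-1}),\qquad r_n=r_{n-1}-e_n,\qquad f_n=1-r_n=e_1+\cdots+e_n .
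$$
The $e_n$ are mutually orthogonal, they have finite trace by \eqref{dist}, and
\begin{equation}\label{cuc}
r_{n-1}y_nr_{n-1}=r_ny_nr_n+e_ny_ne_n,\qquad r_ny_nr_n\leq r_n,\qquad e_ny_ne_n\geq e_n .
\end{equation}
Finally, let
$$
w_n:=d_n-r_{n-1}d_nr_{n-1}=f_{n-1}d_n+r_{n-1}d_nf_{n-1},
$$
where $f_0=0$. The two terms on the right are orthogonal in $L_2(N,\tau)$, and therefore $\|w_n\|_2^2\leq2\|f_{n-1}d_n\|_2^2$.

\begin{Definition}
{\rm
The sequence $(d_1,\ldots,d_L)$ will be called {\it admissible} if, for every choice of signs and all $1\leq m<n\leq L$,
\begin{enumerate}[i)]
\item $\|x_{n-1}+\tfrac12d_n\|_p\geq\|x_{n-1}\|_p$,
\item $\tau(e_md_n)=0$,
\item $\langle e_mx_{n-1},e_md_n\rangle=0$,
\item $\langle w_m,w_n\rangle=0$.
\end{enumerate}
}
\end{Definition}

\begin{Remark}
{\rm
If $(d_1,\ldots,d_{n-1})$ is admissible, then so is $(d_1,\ldots,d_n)$ for all $d_n$ in a closed
subspace of finite codimension in $L_p(M)_{\rm sa}$. Indeed, i) holds on the kernel of a functional norming $x_{n-1}$.
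Moreover, $e_m$, $w_m$ and $r_{n-1}$ depend only on the first $n-1$ elements and signs. For each of the finitely many
choices of these signs, ii)--iv) are thus linear conditions on $d_n$, and they are continuous by \eqref{two}.
}
\end{Remark}

The next lemma is the martingale transform inequality without a filtration. Its proof is modelled on \cite{JOW}, with
a splitting as in the Gundy decomposition of \cite{PR}. In view of \eqref{dist}, one level of stopping suffices.

\begin{Lemma}
There is a constant $K$, depending only on $p$, such that $\|y_L\|_p\leq K\|x_L\|_p$
for every admissible sequence and every choice of signs.
\end{Lemma}
{\it Proof.}
Write $x=x_L$, $y=y_L$ and $t=\tau(f_L)$. By \eqref{cuc}, ii) and \eqref{two},
$$
t\leq\sum_n\tau(e_ny_n)=\tau(f_Ly)\leq t^{1/2}\|f_Ly\|_2\leq\kappa^{1/2}t^{1-1/p}\|y\|_p ,
$$
and hence
\begin{equation}\label{tbound}
t^{1/p}\leq\kappa^{1/2}\|y\|_p .
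\end{equation}
The first relation in \eqref{cuc} gives the telescoping identity
$$
\sum_n\varepsilon_nr_{n-1}d_nr_{n-1}=r_Lyr_L+\sum_ne_ny_ne_n .
$$
Here $r_Lyr_L\leq r_L$, and $e_ny_{n-1}e_n\leq e_n$ since $e_n\leq r_{n-1}$. Consequently,
$$
y\leq1+z,\qquad {\rm where}\qquad z:=\sum_n\varepsilon_ne_nd_ne_n+\sum_n\varepsilon_nw_n .
$$
We estimate the two sums in $L_2(N,\tau)$. Clarkson's inequality for $x_{n-1}$ and $x_n$, together with i), yields
$\|d_n\|_p^p\leq2^{p-1}(\|x_n\|_p^p-\|x_{n-1}\|_p^p)$, so that $\sum_n\|d_n\|_p^p\leq2^p\|x\|_p^p$.
By \eqref{two} and H\"older's inequality,
$$
\Big\|\sum_n\varepsilon_ne_nd_ne_n\Big\|_2^2\leq\kappa\sum_n\tau(e_n)^{1-2/p}\|d_n\|_p^2\leq4\kappa t^{1-2/p}\|x\|_p^2 .
$$
Condition iii) implies that $\sum_{n>m}\|e_md_n\|_2^2\leq\|e_mx\|_2^2$ for each $m$. Using iv), we obtain
$$
\Big\|\sum_n\varepsilon_nw_n\Big\|_2^2\leq2\sum_{m<n}\|e_md_n\|_2^2\leq2\|f_Lx\|_2^2\leq2\kappa t^{1-2/p}\|x\|_p^2 .
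$$
In view of \eqref{tbound}, these estimates show that $\|z\|_2^2\leq12\kappa^{p/2}\|y\|_p^{p-2}\|x\|_p^2$.

Now let $g=\mathbf 1_{(2,\infty)}(y)$. Then $2g\leq gyg\leq g+gzg$, so $\tau(g)\leq\tau(g)^{1/2}\|z\|_2$.
Applying \eqref{dist} to the positive part $y_+\in L_p(M)$, we arrive at
$$
2^{-p}\|y_+\|_p^p=\tau(g)\leq12\kappa^{p/2}\|y\|_p^{p-2}\|x\|_p^2 .
$$
The opposite signs give the same bound for $y_-$. Since $\|y\|_p^p=\|y_+\|_p^p+\|y_-\|_p^p$,
the assertion holds with $K^2=24\cdot2^p\kappa^{p/2}$.
\hfill $\blacksquare$

\begin{Proposition}
For $2<p<\infty$, the space $L_p(M)$ embeds isomorphically into a Banach space with an unconditional basis.
\end{Proposition}
{\it Proof.}
Since $L_p(M)$ is isomorphic to the complexification of $L_p(M)_{\rm sa}$, it is enough to verify
the condition of Remark 2.1(b) for the latter space. Fix a normalized weakly null tree. Choose
$\delta_n\in(0,1)$ such that $\eta:=3\sum_n\delta_n$ satisfies $(K+1)\eta\leq1/2$, and let $\Omega_n$ be a finite $\delta_n$-net in $[-1,1]$.

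We select inductively a branch $(b_n)$ and vectors $b_n'$ with $\|b_n-b_n'\|_p\leq\delta_n$, in such a way that
$(a_1b_1',\ldots,a_nb_n')$ is admissible whenever $a_k\in\Omega_k$ for $k\leq n$. There is no condition for $n=1$.
At a later step there are finitely many sequences to be extended, so by Remark 3.1 it suffices to take $b_n'$ in a certain closed
subspace of finite codimension. This can be done, since the distance from the terms of a weakly null sequence to such a subspace tends to zero.

Let $a_1,\ldots,a_L$ be real, with $\max_n|a_n|=1$. Replacing each $a_n$ by a nearest point of $\Omega_n$ and each $b_n$ by $b_n'$
changes any signed sum by at most $\eta$. Thus, by Lemma 3.1,
$$
\Big\|\sum_n\varepsilon_na_nb_n\Big\|_p\leq K\Big\|\sum_na_nb_n\Big\|_p+\frac12
$$
for all signs. For some choice of signs the left-hand side is at least $1$, which shows that $1/2\leq K\|\sum_na_nb_n\|_p$.
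Therefore the branch is $2K$-unconditional.
\hfill $\blacksquare$

\section{Cut-off operators}
In this section, $X$ is a separable reflexive Banach space with the AP, and $J:X\to U$ is an isomorphic
embedding into a space with an unconditional basis. By a {\it multimatrix algebra} on $X$ we mean an algebra of bounded operators
which contains $I$ and is isomorphic to a finite direct sum of full matrix algebras.

\begin{Proposition}
For any sequence $(\mathcal A_m)$ of multimatrix algebras on $X$, there is an unconditional sequence of finite rank operators $T_m$
converging strongly to $I$, such that $T_m$ commutes with $\mathcal A_m$ and
$$
T_mT_l=T_lT_m=T_l\qquad{\it for}\;\;l<m .
$$
\end{Proposition}
{\it Proof.}
Let $(P_n)$ be the partial sum projections of the basis of $U$, and let $(G_n)$ be finite rank operators on $X$ which converge strongly to $I$.
Suppose that $T_1,\ldots,T_{m-1}$ have been chosen. Let $(e^b_{ij})$ be matrix units of $\mathcal A_m$, where $b$ labels the summands.
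The map
$$
\Psi(G):=\sum_{b,i}e^b_{i1}Ge^b_{1i}
$$
takes values in the commutant of $\mathcal A_m$. It preserves $I$, finite rank and strong convergence.

There is a finite rank projection $E$ which commutes with $\mathcal A_m$ and satisfies $ET_l=T_lE=T_l$ for $l<m$.
To see this, choose on each space $e^b_{11}X$ a finite rank projection $E^b$ whose range contains the ranges of all $e^b_{1i}T_l$
and whose kernel is annihilated by all $T_le^b_{i1}$. Then put $E=\sum_{b,i}e^b_{i1}E^be^b_{1i}$. No bound on its norm is needed.
The finite rank operators
$$
G_n':=E+(I-E)\Psi(G_n)(I-E)
$$
converge strongly to $I$, commute with $\mathcal A_m$, and satisfy $G_n'T_l=T_lG_n'=T_l$ for $l<m$.

The compact operators $JG_n'-P_nJ$ are uniformly bounded and tend strongly to zero. Regard them as continuous functions on the product of
the weakly compact ball of $X$ and the weak$^*$ compact ball of $U^*$. By dominated convergence they form a weakly null sequence.
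Mazur's theorem now gives a convex combination $T_m$ of the $G_n'$ such that
$$
\|JT_m-P^{(m)}J\|\leq2^{-m},
$$
where $P^{(m)}$ is the corresponding combination of the $P_n$. We may take all the indices $n$ involved to be larger than those used at earlier steps.

The algebraic relations hold by construction, and $T_m\to I$ strongly since $P^{(m)}\to I$ strongly.
The operator $P^{(m)}$ multiplies a given basis vector by a number $\theta_m\in[0,1]$ which is nondecreasing in $m$. With $\theta_0=0$, we have
$$
\Big|\sum_mc_m\theta_m\Big|=\Big|\sum_l(\theta_l-\theta_{l-1})\sum_{m\geq l}c_m\Big|\leq[c].
$$
Hence $(P^{(m)})$ is unconditional, and so is $(T_m)$, because the errors are summable.
\hfill $\blacksquare$

\begin{Definition}
{\rm
The {\it cut-off operators} associated with $(T_m)$ are
$$
A_m:=\sin^2\big(\tfrac{\pi}{2}T_m\big)\qquad{\rm and}\qquad B_m:=\sin\big(\tfrac{\pi}{2}T_m\big)\cos\big(\tfrac{\pi}{2}T_m\big).
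$$
}
\end{Definition}

These are entire functions of $T_m$ vanishing at zero. Thus they are multiples of $T_m$, they have finite rank, and they commute with $\mathcal A_m$.
Moreover, $B_m^2=A_m-A_m^2$ and
\begin{equation}\label{absorb}
A_mT_l=T_lA_m=T_l,\qquad B_mT_l=T_lB_m=0\qquad{\rm for}\;\;l<m .
\end{equation}
In particular, $B_lB_m=0$ for $l\neq m$.

\begin{Lemma}
There is a constant $C$ such that, for all finitely supported $c$,
$$
\Big\|\sum_mc_mA_m\Big\|\leq C[c]\qquad{\it and}\qquad\Big\|\sum_mc_mB_m\Big\|\leq C\max_m|c_m| .
$$
\end{Lemma}
{\it Proof.}
Both $A_m-T_m$ and $B_m$ are of the form $h(T_m)$, where $h$ is entire and $h(0)=h(1)=0$. By convexity, it suffices to bound
$\sum_{m\in F}h(T_m)$ uniformly over finite sets $F$. Separating the even and odd parts of $h$ at the point $1/2$, we write
$$
h(t)=h_0(t-t^2)+(2t-1)h_1(t-t^2),
$$
where $h_0,h_1$ are entire and vanish at zero. Put $D_m=T_m-T_m^2$. Then $D_mT_l$ equals $0$ for $l<m$ and $D_m$ for $l>m$, and $D_mD_l=0$ for $l\neq m$.

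For a finite set $F$, let $H_F=\sum_{m\in F}s_mT_m$, where the signs $s_m$ alternate along $F$ and the last one is $+1$.
These operators are uniformly bounded since $(T_m)$ is unconditional. The sum of the $s_l$ over $l\in F$, $l>m$, equals $(1-s_m)/2$, which gives
$$
H_F-H_F^2=\sum_{m\in F}D_m,\qquad(2H_F-I)D_m=s_m(2T_m-I)D_m\quad{\rm for}\;\;m\in F .
$$
By the first identity, the operators $\sum_{m\in F}h_i(D_m)=h_i(\sum_{m\in F}D_m)$ are bounded uniformly in $F$ for $i=0,1$.
By the second one,
$$
\sum_{m\in F}(2T_m-I)h_1(D_m)=(2H_F-I)\sum_{m\in F}s_mh_1(D_m),
$$
and this is uniformly bounded as well.
\hfill $\blacksquare$

\section{Levels and loads}
In Sections 5 and 6 we assume that $M\neq0$ has no summand of type I, and we put $X=L_p(M)$.
By repeated halving of the unit, we find mutually commuting unital systems of $2\times2$ matrix units $(u^{(i)}_{ab})$ in $M$, where $i\geq1$.
We identify the letters $0,1,2,3$ with the pairs $(1,1),(1,2),(2,1),(2,2)$, respectively.
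For letters $s=(a,b)$ and $t=(a',b')$, define contractions on $X$ by
$$
E^{(i)}_{s,t}\,x:=u^{(i)}_{aa'}\,x\,u^{(i)}_{b'b},\qquad E^{(i)}_s:=E^{(i)}_{s,s}.
$$
For words $v=s_1\cdots s_n$ and $w=t_1\cdots t_n$, put
$$
E_{v,w}:=E^{(1)}_{s_1,t_1}\cdots E^{(n)}_{s_n,t_n},\qquad E_v:=E_{v,v},\qquad E_{\varnothing}:=I .
$$
For fixed $n$, the contractions $E_{v,w}$ form a unital system of $4^n\times4^n$ matrix units. Further, let
$$
\Theta_n:=I-\sum_{j=0}^{\infty}E_0^{(n+1)}\cdots E_0^{(n+j)}E_3^{(n+j+1)}\qquad{\rm for}\;\;n\geq0 .
$$
The series is of the form considered in Remark 2.2(b). Hence $\Theta_n$ is a projection, $\|I-\Theta_n\|\leq1$ and $\|\Theta_n\|\leq2$.
It commutes with $E_{v,w}$ for words of length $n$, and
\begin{equation}\label{theta}
\Theta_n=E_0^{(n+1)}\Theta_{n+1}+E_1^{(n+1)}+E_2^{(n+1)} .
\end{equation}
It follows that
$$
\mathcal D_n:={\rm span}\{E_{v,w}\Theta_n,\;E_{v,w}(I-\Theta_n):\;|v|=|w|=n\}
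$$
is an increasing sequence of multimatrix algebras on $X$. All the projections $E_v$ and $\Theta_n$ commute with each other.

\begin{Definition}
{\rm
Let $\sigma_0=\varnothing$ and $\sigma_j=0^{j-1}3$ for $j\geq1$, so that $\sigma_j$ has length $j$. Put
$$
\Pi_0:=\Theta_0,\qquad\Pi_j:=E_{\sigma_j}\quad{\rm for}\;\;j\geq1 .
$$
The space $X_j=\Pi_jX$ will be called {\it level} $j$. The {\it loads} of level $j\geq1$ are the projections $E_{\sigma_j}$ and $E_{\sigma_j}\Theta_j$,
and the only load of level $0$ is $\Pi_0=E_{\sigma_0}\Theta_0$. The {\it pieces} of a load are the summands in its decomposition
\begin{align*}
E_{\sigma_j}&=E_{\sigma_j0}+E_{\sigma_j1}+E_{\sigma_j2}+E_{\sigma_j3},\\
E_{\sigma_j}\Theta_j&=E_{\sigma_j0}\Theta_{j+1}+E_{\sigma_j1}+E_{\sigma_j2},
\end{align*}
where the second formula comes from \eqref{theta}.
}
\end{Definition}

\begin{Remark}
{\rm
Three features of these objects will be used.
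\begin{enumerate}[(a)]
\item
For $j\geq1$ we have $\Pi_jx=p_jxp_j$, where the $p_j$ are nonzero mutually orthogonal projections in $M$, and $\Pi_0=I-\sum_{j\geq1}\Pi_j$.
Hence $x\mapsto(\Pi_jx)_{j\geq0}$ is an isomorphism
\begin{equation}\label{lp}
X\simeq\Big(\sum_{j\geq0}X_j\Big)_p .
\end{equation}
\item
Each piece of level $j$ is equivalent to a load of level $j+1$. Namely, with the piece $E_{\sigma_js}\theta$, where $\theta\in\{I,\Theta_{j+1}\}$, we associate
$$
V:=E_{\sigma_{j+1},\sigma_js}\,\theta\qquad{\rm and}\qquad V':=E_{\sigma_js,\sigma_{j+1}}\,\theta .
$$
Then $V'V$ is the given piece and $VV'=E_{\sigma_{j+1}}\theta$ is a load. The operators $V,V'$ belong to $\mathcal D_{j+1}$, have norm at most $2$, and satisfy
$$
V=\Pi_{j+1}V\Pi_j,\qquad V'=\Pi_jV'\Pi_{j+1}.
$$
The four operators $V'V,V',V,VV'$ form a system of $2\times2$ matrix units. There are at most five such pairs $(V,V')$ for each $j$.
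\item
By the {\it atoms} of level $j\geq1$ we mean the five projections
$$
E_{\sigma_j0}\Theta_{j+1},\quad E_{\sigma_j0}(I-\Theta_{j+1}),\quad E_{\sigma_j1},\quad E_{\sigma_j2},\quad E_{\sigma_j3},
$$
and the atoms of level $0$ are the three pieces of $\Pi_0$. The product of distinct atoms is zero. The atoms of level $j$ belong to $\mathcal D_{j+1}$,
have norm at most $2$ and add up to $\Pi_j$. Every load and every piece is a sum of atoms.
\end{enumerate}
}
\end{Remark}

By a {\it configuration} we mean a finite sum of distinct atoms, which we think of as the occupied part of $X$.
We now describe how the first $k$ levels are emptied through level $k$.

\begin{Definition}
{\rm
Fix $k\geq1$ and let $0\leq j\leq k$. Let $P$ be a configuration such that $\lambda=\Pi_jP$ is a load and $\Pi_iP=0$ for $i>j$.
The procedure of {\it clearing level} $j$ leads from $P$ to $P-\lambda$, and it is defined by downward induction on $j$.
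\begin{enumerate}[i)]
\item
If $j=k$, it consists of one step, in which $\lambda$ is subtracted. This step is called a {\it deletion}.
\item
If $j<k$, the pieces of $\lambda$ are treated one after another. For each of them, we first replace the piece $V'V$ by the load $VV'$,
in a step called a {\it move}, and then we clear level $j+1$.
\end{enumerate}
{\it Stage} $k$ starts from the configuration $\Pi_0+\cdots+\Pi_{k-1}$ and consists in clearing the levels $k-1,k-2,\ldots,0$, in this order.
It has finitely many steps and ends with the configuration $0$.
}
\end{Definition}

\begin{Example}
{\rm
Since $\sigma_1=3$, stage $1$ consists of three moves, each followed by a deletion:
\begin{align*}
E_0\Theta_1+E_1+E_2\;&\to\;E_3\Theta_1+E_1+E_2\;\to\;E_1+E_2\\
&\to\;E_3+E_2\;\to\;E_2\;\to\;E_3\;\to\;0 .
\end{align*}
The number of steps in stage $k$ grows exponentially with $k$, but it will not enter our estimates.
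}
\end{Example}

\section{Operators $S_k$}
Assume in addition that $2<p<\infty$ and that $X$ has the AP. We number the steps of stages $1,2,\ldots$ consecutively by $m=1,2,\ldots$.
Let $\mathcal I_k$ be the set of steps of stage $k$, and write $k(m)=k$ for $m\in\mathcal I_k$.
Denote by $P_m^-$ and $P_m^+$ the configurations before and after step $m$.
If this step is a move, let $(V_m,V_m')$ be the pair used in it. If it is a deletion, let $\lambda_m$ be the deleted load and put $V_m=V_m'=0$.

By Propositions 3.1 and 4.1, we may choose the operators $T_m$, and the associated $A_m$ and $B_m$, for the algebras $\mathcal A_m=\mathcal D_{k(m)+1}$.
Thus $T_m$ commutes with all atoms of levels up to $k(m)$ and with all $V_l,V_l'$ of the same stage.

\begin{Definition}
{\rm
Define finite rank operators on $X$ by
$$
K_m:=(P_m^--P_m^+)A_m+(V_m+V_m')B_m
$$
and
$$
S_k:=\sum_{m\in\mathcal I_k}K_m,\qquad C_k:=\sum_{\substack{m\in\mathcal I_k\\ m\;{\rm is\;a\;deletion}}}\lambda_mB_m .
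$$
}
\end{Definition}

Every deletion of stage $k$ takes place at level $k$ and concerns one of two loads. By Lemma 4.1, this gives
\begin{equation}\label{corner}
C_k=\Pi_kC_k\Pi_k\qquad{\rm and}\qquad\sup_k\|C_k\|<\infty .
\end{equation}

\begin{Lemma}
The operators $S_k$ and $C_k$ satisfy
\begin{enumerate}
\item the defect relations:
$$
S_k-S_k^2=C_k^2,\qquad S_kC_k=C_kS_k,
$$
\item the nesting relations: if $l<k$ and $F\in\{S_l,C_l\}$, then
$$
S_kF=FS_k=F,\qquad C_kF=FC_k=0 .
$$
\end{enumerate}
\end{Lemma}
{\it Proof.}
Fix $m\in\mathcal I_k$, let $W$ be the sum of the $K_n$ with $n\in\mathcal I_k$ and $n<m$, and put
$$
R^-:=P_m^-+W,\qquad R^+:=P_m^++K_m+W,\qquad G:=P_m^++K_m .
$$
The operator $R^+$ of one step is the operator $R^-$ of the next one. For the first step of the stage $R^-$ is a projection,
and for the last step $R^+=S_k$. The difference
$$
\Delta:=R^+-R^-=G-P_m^-=(P_m^--P_m^+)(A_m-I)+(V_m+V_m')B_m
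$$
satisfies $\Delta W=W\Delta=0$ by \eqref{absorb}. Therefore
$$
\big(R^+-(R^+)^2\big)-\big(R^--(R^-)^2\big)=\Delta-P_m^-\Delta-\Delta P_m^--\Delta^2=G-G^2 .
$$
If $m$ is a move, then
$$
G=(P_m^--V_m'V_m)+\big(V_m'V_mA_m+(V_m+V_m')B_m+V_mV_m'(I-A_m)\big).
$$
The first term is a projection which annihilates $V_m$ and $V_m'$ from both sides.
In the matrix units of Remark 5.1(b), the second term is
$$
\begin{pmatrix}A_m&B_m\\B_m&I-A_m\end{pmatrix},
$$
which is idempotent since $B_m^2=A_m-A_m^2$. Thus $G-G^2=0$.
If $m$ is a deletion, then $G=P_m^++\lambda_mA_m$ with $\lambda_mP_m^+=0$, and so $G-G^2=\lambda_mB_m^2$.
Adding these contributions and using $B_mB_n=0$ for $m\neq n$, we get $S_k-S_k^2=C_k^2$.

Let $m\in\mathcal I_k$ be a deletion. For $n\in\mathcal I_k$, the product $K_nB_m$ is $0$ if $n<m$ and $(P_n^--P_n^+)B_m$ if $n>m$. Hence
$$
B_mS_k=S_kB_m=(\lambda_mA_m+P_m^+)B_m .
$$
It follows that $S_k\lambda_mB_m=\lambda_mA_mB_m=\lambda_mB_mS_k$, which completes the proof of (1).

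If step $n$ precedes stage $k$, then \eqref{absorb} and telescoping give
\begin{equation}\label{old}
S_kT_n=(\Pi_0+\cdots+\Pi_{k-1})T_n,\qquad T_nS_k=T_n(\Pi_0+\cdots+\Pi_{k-1}),
\end{equation}
as well as $C_kT_n=T_nC_k=0$. Each summand of $S_l$ or $C_l$ is both a left and a right multiple of such a $T_n$.
It also involves only the levels $0,\ldots,l$, so it is unchanged when multiplied on either side by $\Pi_0+\cdots+\Pi_{k-1}$. This proves (2).
\hfill $\blacksquare$

\begin{Lemma}
The sequence $(S_k)$ is unconditional and converges strongly to $I$.
\end{Lemma}
{\it Proof.}
Let $[c]\leq1$. We write $\sum_kc_kS_k=\Gamma_1+\Gamma_2$, where
$$
\Gamma_1=\sum_mc_{k(m)}(P_m^--P_m^+)A_m,\qquad\Gamma_2=\sum_mc_{k(m)}(V_m+V_m')B_m ,
$$
and we view these operators as matrices with respect to the decomposition \eqref{lp}.

The matrix $\Gamma_1$ is diagonal. Fix an atom $\omega$ of level $j$ and define $\chi_m^{\pm}\in\{0,1\}$ by $\omega P_m^{\pm}=\chi_m^{\pm}\omega$. Then
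$$
\omega\Gamma_1=\omega\sum_ma_mA_m,\qquad{\rm where}\qquad a_m=c_{k(m)}(\chi_m^--\chi_m^+).
$$
Within a stage the differences $\chi_m^--\chi_m^+$ telescope, and their sum over the whole of stage $k$ is $1$ if $k>j$ and $0$ otherwise. Consequently,
$$
\sum_{m\geq n}a_m=c_{k(n)}\chi_n^-+\sum_{k>\max(k(n),j)}c_k ,
$$
and so $[a]\leq3$. Lemma 4.1 yields $\|\omega\Gamma_1\|\leq6C$, and hence $\|\Pi_j\Gamma_1\|\leq30C$ for all $j$.

The matrix $\Gamma_2$ has nonzero entries only in positions $(j+1,j)$ and $(j,j+1)$. The entry $\Pi_{j+1}\Gamma_2\Pi_j$ is a sum of at most five operators
$$
V\sum_{m:\,V_m=V}c_{k(m)}B_m ,
$$
one for each pair $(V,V')$ of level $j$. Each of them has norm at most $4C$ by Lemma 4.1. The same applies to $\Pi_j\Gamma_2\Pi_{j+1}$.

A tridiagonal matrix with uniformly bounded entries is bounded on an $\ell_p$-sum, and therefore $(S_k)$ is unconditional.
In particular, it is bounded. By \eqref{old}, we have $S_kx\to x$ for $x$ in the union of the ranges of the $T_n$, which is dense in $X$.
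\hfill $\blacksquare$

\section{Unconditional decompositions}
The defects of the $S_k$ lie at different levels, and we can now correct them independently of each other.

\begin{Definition}
{\rm
Let $\mathcal Z$ be a class of finite-dimensional spaces. We will say that $X$ {\it factors locally through} $\mathcal Z$ if there is a constant $\rho$ with the following property:
for every finite-dimensional $F\subset X$ there are $Z\in\mathcal Z$ and operators $\alpha:X\to Z$, $\beta:Z\to X$ of norm at most $\rho$,
such that $\beta\alpha x=x$ for $x\in F$.
}
\end{Definition}

\begin{Proposition}
Let $2<p<\infty$. If $X=L_p(M)$ factors locally through $\mathcal Z$, then there are $Z_1,Z_2,\ldots\in\mathcal Z$ such that
$$
X\oplus\Big(\sum_kZ_k\Big)_p
$$
has a UFDD.
\end{Proposition}
{\it Proof.}
The hypothesis implies the AP and passes to complemented subspaces. By Remark 2.2(c), we may therefore assume that $M\neq0$ has no summand of type I, so that Section 6 applies.
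Choose $Z_k,\alpha_k,\beta_k$ as in Definition 7.1, with
$$
\beta_k\alpha_kS_k=S_k\qquad{\rm and}\qquad\beta_k\alpha_kC_k=C_k ,
$$
and put $Z=(\sum_kZ_k)_p$. Let $Q_k$ be the finite rank operator on $X\oplus Z$ which is the identity on $Z_l$ for $l<k$, vanishes on $Z_l$ for $l>k$,
and acts on $X\oplus Z_k$ by the matrix
$$
\begin{pmatrix}S_k&C_k\beta_k\\\alpha_kC_k&I-\alpha_kS_k\beta_k\end{pmatrix}.
$$
If we omit the index $k$, the square of this matrix is
$$
\begin{pmatrix}S^2+C^2&(SC-CS+C)\beta\\\alpha(CS-SC+C)&I+\alpha(C^2+S^2-2S)\beta\end{pmatrix},
$$
so $Q_k$ is a projection by Lemma 6.1(1).

Let $l<k$. The $X$-component of any vector in the range of $Q_l$ lies in $S_lX+C_lX$, and $Q_l(x,z)$ depends on $x$ only through $S_lx$ and $C_lx$.
Lemma 6.1(2) thus gives $Q_kQ_l=Q_lQ_k=Q_l$.

Let $[c]\leq1$. The four blocks of $\sum_kc_kQ_k$ with respect to $X\oplus Z$ are
\begin{align*}
x&\mapsto\sum_kc_kS_kx,&(z_k)_k&\mapsto\sum_kc_k\Pi_kC_k\beta_kz_k,\\
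x&\mapsto(c_k\alpha_kC_k\Pi_kx)_k,&(z_k)_k&\mapsto\Big(\sum_{l\geq k}c_lz_k-c_k\alpha_kS_k\beta_kz_k\Big)_k .
\end{align*}
The two diagonal blocks are bounded uniformly in $c$ by Lemma 6.2, and the other two by \eqref{lp} and \eqref{corner}.
Hence $(Q_k)$ is unconditional. Finally, $S_kx\to x$ and $C_kx=C_k\Pi_kx\to0$ for $x\in X$, while $Q_k$ is the identity on $Z_l$ for $k>l$.
Therefore $Q_k\to I$ strongly.
\hfill $\blacksquare$\\

The assumption that $M$ is QWEP is needed only for the next lemma. Its operator space counterpart is known from \cite{JNRX}, and we include the short argument for Banach spaces.

\begin{Lemma}
If $M$ is QWEP and $X=L_p(M)$ has the AP, then $X$ factors locally through $\{S_p^n:n\in\mathbb N\}$.
\end{Lemma}
{\it Proof.}
By Remark 2.2(d), there are contractions $\iota:X\to(S_p(H))_{\mathcal U}$ and $\pi:(S_p(H))_{\mathcal U}\to X$ with $\pi\iota=I$.
Since $S_p(H)$ is uniformly convex, the dual of the ultrapower is $(S_{p'}(H))_{\mathcal U}$.
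Given $F$, take a finite rank operator $T$ with $\|T\|\leq2$ which is the identity on $F$, and let $Y=TX$.
By choosing representatives for the images of a basis, we lift the operators $\iota|_Y$ and $(T\pi)^*:Y^*\to(S_{p'}(H))_{\mathcal U}$ to families
$$
u_i:Y\to S_p(H)\qquad{\rm and}\qquad v_i:Y^*\to S_{p'}(H).
$$
As $Y$ is finite-dimensional, $\lim_{\mathcal U}\|u_i\|\leq1$, $\lim_{\mathcal U}\|v_i\|\leq2$ and $\lim_{\mathcal U}v_i^*u_i=T|_Y$ in norm.
For a finite rank orthogonal projection $q$ on $H$, put
$$
\alpha x=q(u_iTx)q\in qS_p(H)q\cong S_p^n,\qquad\beta_0=v_i^*|_{qS_p(H)q}.
$$
For suitable $i$ and $q$, both operators have norm at most $3$, and the restriction of $\beta_0\alpha-I$ to $F$ is as small as we wish.
Fixing beforehand a projection $P_F$ of $X$ onto $F$, we can thus arrange that $W=I+(\beta_0\alpha-I)P_F$ has an inverse of norm at most $2$.
Since $W$ agrees with $\beta_0\alpha$ on $F$, we may take $\beta=W^{-1}\beta_0$.
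\hfill $\blacksquare$

\begin{Theorem}
Let $M$ be a QWEP von Neumann algebra with separable predual and let $1<p<\infty$.
Then $L_p(M)$ has an unconditional finite-dimensional decomposition if and only if it has the approximation property.
\end{Theorem}
{\it Proof.}
A space with a UFDD has the AP. For the converse, the case $p=2$ is trivial and the case $p<2$ follows by duality, so let $p>2$.
By Remark 2.2(c), we may assume that $M\neq0$ has no summand of type I. Lemma 7.1 and Proposition 7.1 show that $X\oplus Z$ has a UFDD,
where $X=L_p(M)$ and $Z=(\sum_kS_p^{n_k})_p$.

It remains to check that $X\oplus Z\simeq X$. For $j\geq1$, the level $X_j$ is isometric to $L_p(p_jMp_j)$.
The algebra $p_jMp_j$ has no summand of type I, so for every $r$ it is a $2^r\times2^r$ matrix algebra over a nonzero von Neumann algebra.
Hence $X_j$ contains a contractively complemented isometric copy of $S_p^n$ for every $n$.
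By \eqref{lp}, we can write $X\simeq X'\oplus Z_{\infty}$, where $Z_{\infty}$ is an $\ell_p$-sum of the spaces $S_p^n$ in which each of them occurs infinitely many times.
Since $Z_{\infty}\oplus Z\simeq Z_{\infty}$, we conclude that $X\oplus Z\simeq X$.
\hfill $\blacksquare$\\

A discrete group $G$ is hyperlinear precisely when $VN(G)$ is QWEP. All residually finite groups are hyperlinear.

\begin{Corollary}
If $G$ is a countable hyperlinear group with the approximation property of Haagerup and Kraus, then $L_p(VN(G))$ has a UFDD for every $1<p<\infty$.
\end{Corollary}
{\it Proof.}
By \cite{JR}, the space $L_p(VN(G))$ has the completely contractive approximation property, and in particular the AP. Theorem 7.1 applies.
\hfill $\blacksquare$

\begin{Example}
{\rm
The property of Haagerup and Kraus holds for weakly amenable groups and is stable under extensions \cite{HK}.
Thus Corollary 7.1 covers all residually finite hyperbolic groups, the lattices in $Sp(n,1)$, which have property (T) for $n\geq2$,
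and the group $\mathbb Z^2\rtimes SL_2(\mathbb Z)$, which is not weakly amenable.

For an example of type III, take $M=VN(G)\,\overline{\otimes}\,R_{\lambda}$, where $G$ is any of these groups and $R_{\lambda}$ is a Powers factor.
This algebra is QWEP, and $L_p(M)$ is the closure of an increasing union of contractively complemented subspaces,
each isomorphic to a finite power of $L_p(VN(G))$. Hence it has the AP, and therefore a UFDD.
}
\end{Example}

For properly infinite algebras, Proposition 7.1 also gives a result in which QWEP is not assumed.

\begin{Theorem}
Let $M$ be a properly infinite von Neumann algebra with separable predual and let $1<p<\infty$.
If $L_p(M)$ has a finite-dimensional decomposition, in particular if it has a Schauder basis, then it has a UFDD.
\end{Theorem}
{\it Proof.}
By duality we may again assume that $p>2$. The space $X=L_p(M)$ factors locally through the class of ranges of the partial sum projections of the given decomposition,
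as one sees by the perturbation used at the end of the proof of Lemma 7.1.
By Proposition 7.1, the space $X\oplus Z$ has a UFDD, where $Z$ is an $\ell_p$-sum of uniformly complemented subspaces of $X$.
Thus $\ell_p(Z)$ is complemented in $\ell_p(X)$, which in turn is complemented in $X$ since $M\cong B(\ell_2)\,\overline{\otimes}\,M$.
As $\ell_p(Z)\oplus Z\simeq\ell_p(Z)$, we obtain $X\oplus Z\simeq X$.
\hfill $\blacksquare$

\end{document}
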